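\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Profinite rigidity of free-by-cyclic groups]{Profinite rigidity of free-by-cyclic groups\\ fails from rank three onwards}
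\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct arbitrarily large families of pairwise non-isomorphic groups $F_n\rtimes\Z$ with the same profinite completion. The range is optimal, since every $F_2\rtimes\Z$ is profinitely rigid among all free-by-cyclic groups. We also prove that a free-by-cyclic group with linearly growing monodromy has finite relative genus. This answers one question of Nyberg-Brodda and part of another.
\end{abstract}

\maketitle

\noindent How much of a residually finite group is remembered by its finite quotients? Bridson \& Reid \cite{BR} asked whether these quotients distinguish the free-by-cyclic groups $F_n\rtimes\Z$ from one another. Positive results were obtained by Bridson, Reid \& Wilton \cite{BRW}, Hughes \& Kudlinska \cite{HK}, and Bridson \& Piwek \cite{BP}, but Nyberg-Brodda \cite{NB} recently showed that the answer is no. His groups $G_{p,q}\cong F_{2p}\rtimes\Z$ give counterexamples in rank $10$ and in the even ranks from $14$ on, with $\phi(p)/2$ groups in rank $2p$. He asked in which rank rigidity first fails. He also asked whether some free-by-cyclic group, and in particular some $G_{p,q}$, shares its finite quotients with infinitely many others.

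We settle the first question with a family of groups $\Gamma^n_{m,j}$, in which the rank $n$ is independent of the modulus $m$.

\begin{mainthm}\label{thmA}
Let $n\geq3$ and $m\geq 2$, and let $j,j'$ be integers coprime to $m$. Then:
\begin{enumerate}[label=\normalfont(\Roman*)]
\item $\Gamma^n_{m,j}$ and $\Gamma^n_{m,j'}$ have isomorphic profinite completions;
\item $\Gamma^n_{m,j}\cong F_n\rtimes\Z$;
\item $\Gamma^n_{m,j}\cong\Gamma^n_{m,j'}$ if and only if $j\equiv\pm j'\pmod m$.
\end{enumerate}
\end{mainthm}

For example, $\Gamma^3_{5,1}$ and $\Gamma^3_{5,2}$ are non-isomorphic groups $F_3\rtimes\Z$ with the same finite quotients. Letting $m$ grow gives arbitrarily large families in each fixed rank $n\ge 3$. Rank three cannot be lowered, even if the second group is allowed a fibre of any rank.

\begin{mainthm}\label{thmB}
If $G=F_2\rtimes\Z$ and $H$ is a free-by-cyclic group with $\wh H\cong\wh G$, then $H\cong G$.
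\end{mainthm}

Most of Theorem~\ref{thmB} is known (see \S\ref{sub:fbc}); we supply the case of unipotent monodromy. Towards the second question we prove the following.

\begin{mainthm}\label{thmC}
Let $G=F_n\rtimes_\varphi\Z$, where $n\geq2$ and $\varphi$ grows at most linearly. Then, up to isomorphism, only finitely many free-by-cyclic groups have the same profinite completion as $G$. This applies to all of the groups $G_{p,q}$ with $\gcd(p,q)=1$.
\end{mainthm}

We do not decide the second question in general. In particular, Theorem~\ref{thmC} does not cover the groups $\Gamma^n_{m,j}$, whose monodromies grow quadratically.

\section{Background and road map}

\subsection{Profinite completions}
Two finitely generated groups have the same finite quotients exactly when their profinite completions are isomorphic \cite{DFPR}. When $\wh G\cong\wh H$ we identify the two completions. Finite-index subgroups of $G$ and of $H$ then \emph{correspond} if they have the same closure. A bar denotes closure, and a homomorphism to $\Z$ and its extension to $\wh\Z$ are given the same name. The \emph{genus} of a free-by-cyclic group is the set of isomorphism classes of free-by-cyclic groups with the same completion.

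\subsection{Free-by-cyclic groups}\label{sub:fbc}
A \emph{fibration} of $G$ is an epimorphism $\eta\colon G\to\Z$ whose kernel $F$, the \emph{fibre}, is free of finite rank. The induced element of $\Out(F)$ is the \emph{monodromy}, and $G$ is \emph{free-by-cyclic} if it has a fibration. After rescaling, $\eta$ restricts to a fibration of every finite-index subgroup. We write $G_k=\eta^{-1}(k\Z)$, and $\Fix(\gamma)=C_G(\gamma)\cap F$ for $\gamma\in G$. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} We have $\wh G=\wh F\rtimes\wh\Z$. The groups $G$ and $F$ are good \cite[I.2.6]{Serre}: they have the same cohomology as their completions, with coefficients in any discrete torsion module of the completion. Finitely generated subgroups of $F$, such as $\Fix(\gamma)$ \cite{BH}, are separable, and their closures are their completions.
\item\label{F2} Free-by-cyclic groups are conjugacy separable, by Dahmani, Hughes, Kudlinska \& Touikan \cite[Theorem~A]{DHKT}. This applies to all finite-index subgroups of $G$, so $C_{\wh G}(\gamma)=\ol{C_G(\gamma)}$ for every $\gamma\in G$ by Minasyan's criterion \cite[Proposition~3.2, Corollary~12.3]{Min}.
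\item\label{F3} A monodromy grows either exponentially or polynomially. The type of growth, and the degree, are unchanged on passing to a finite-index subgroup of $G$. If the growth is polynomial and $\rk F\le n$, then the $|\GL_n(\FF_3)|$-th power of the monodromy is \emph{UPG}, that is, polynomially growing and unipotent on homology \cite{BFH}.
\end{enumerate}

Bridson, Reid \& Wilton \cite{BRW} proved that two groups $F_2\rtimes\Z$ with the same completion are isomorphic. The genus of $G$ is known to be a single point if $G=F_2\rtimes \Z$ has $b_1(G)=1$ (\cite{BR,BRW}; see \cite{HK} for this statement), or if the monodromy has finite order \cite{BP}. Hughes \& Kudlinska \cite{HK} proved finiteness of the genus for generic free-by-cyclic groups, which have $b_1=1$ and exponential growth.

\subsection{The groups $\Gamma^n_{m,j}$}
With the convention $[x,y]=x^{-1}y^{-1}xy$, we define
\[
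\Gamma^n_{m,j}=\bigl\langle a,b,c,t,d_1,\dots,d_{n-3}\ \bigm|\ [a,t]=1,\ [b,t]=a^m,\ [b,c]=a^j,\ [d_i,t]=1\bigr\rangle .
\]
We fix $n$ and drop it from the notation. In a finite quotient one can raise both $a$ and $t$ to an invertible power while leaving $b$ alone, and this rescales $j$. The idea of rescaling by a unit is taken from \cite{NB}, where it is applied to the centre of a Seifert-type piece; it also underlies the $3$-manifold examples of Hempel \cite{Hempel} and Wilkes \cite{Wilkes}. In \cite{NB} the modulus is the order of an exceptional fibre, which forces the rank to grow. Here it is the exponent of a Dehn twist, which has no effect on the rank.

\subsection{Road map}
The three parts of Theorem~\ref{thmA} are proved in \S\S\ref{sec:I}--\ref{sec:III}. These sections are elementary and independent of the rest of the article. In \S\ref{sec:two} we show that polynomial growth is visible in the completion, and that a group in the genus can be refibred so as to have a fibre of bounded rank. Theorem~\ref{thmB} follows. In \S\ref{sec:width} we show that the completion of a free group bounds the complexity of a finite set of words in it. In \S\ref{sec:linear} we apply this to the vertex groups of a Dehn twist and prove Theorem~\ref{thmC}. Two problems are left open.

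\begin{question}
Is the genus finite when the monodromy grows faster than linearly?
\end{question}

\begin{question}
Is every free-by-cyclic group that is hyperbolic, or has $b_1=1$, alone in its genus?
\end{question}

\section{The finite quotients do not depend on $j$}\label{sec:I}

\begin{proposition}\label{prop:I}
If $j$ and $j'$ are coprime to $m$, then $\Gamma_{m,j}$ and $\Gamma_{m,j'}$ have the same finite quotients. If moreover $j\equiv\pm j'\pmod m$, then they are isomorphic.
\end{proposition}

\begin{proof}
Suppose that $\kappa,\alpha\in\Z$ satisfy $\kappa j=j'+m\alpha$. We claim that
\[
a\mapsto a^\kappa,\qquad t\mapsto t^\kappa,\qquad b\mapsto b,\qquad c\mapsto ct^\alpha,\qquad d_i\mapsto d_i
\]
defines a homomorphism $\Phi_\kappa\colon\Gamma_{m,j}\to\Gamma_{m,j'}$. The relations $[a,t]=[d_i,t]=1$ are clearly respected. In $\Gamma_{m,j'}$ we have $t^{-r}bt^r=ba^{mr}$ for every $r\in \Z$. Hence $[b,t^\kappa]=(a^\kappa)^m$, and
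\[
(ct^\alpha)^{-1}b\,(ct^\alpha)=t^{-\alpha}ba^{j'}t^\alpha=ba^{m\alpha+j'}=b(a^\kappa)^j .
\]
This proves the claim.

Let $Q$ be a finite quotient of $\Gamma_{m,j'}$. Reduction $(\Z/m|Q|\Z)^\times\to(\Z/m\Z)^\times$ is surjective, so we may choose $\kappa$ coprime to $|Q|$. The image of $\Phi_\kappa$ in $Q$ then contains the images of $a$ and $t$, and hence of all the generators. So $Q$ is a quotient of $\Gamma_{m,j}$, and the first assertion follows by symmetry. If $j\equiv\pm j'$, take $\kappa=\pm1$. The map in the opposite direction with parameters $(\kappa,-\kappa\alpha)$ is then inverse to $\Phi_\kappa$.
\end{proof}

\section{The fibre has rank $n$}\label{sec:II}

\begin{proposition}
The group $\Gamma_{m,j}$ is isomorphic to $F_n\rtimes\Z$.
\end{proposition}

\begin{proof}
Replace the generator $b$ by $y=t^{-1}b$. The relation $t^{-1}bt=ba^m$ becomes $t^{-1}yt=ya^m$. The relation $c^{-1}bc=ba^j$ becomes $c^{-1}tyc=tya^j$, which rearranges to $t^{-1}ct=yca^{-j}y^{-1}$. So the defining relations say exactly that conjugation by $t$ acts on the $n$ letters $a,y,c,d_1,\dots,d_{n-3}$ by
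\[
a\mapsto a,\qquad y\mapsto ya^m,\qquad c\mapsto yca^{-j}y^{-1},\qquad d_i\mapsto d_i .
\]
Each letter is multiplied on the left and right by words in the earlier letters. Thus this is an automorphism of the free group on these letters, and $\Gamma_{m,j}$ is its mapping torus.
\end{proof}

\section{The isomorphism type remembers $\pm j$}\label{sec:III}

\noindent Let $\Gamma=\Gamma_{m,j}$, where $m\geq2$ and $\gcd(j,m)=1$. Both $a^m$ and $a^j$ are commutators, so the abelianization $\Lambda$ of $\Gamma$ is free abelian with basis $b,c,t,d_1,\dots,d_{n-3}$. We write $\Lambda$ additively, and find two structures on it which every isomorphism must respect.

\begin{lemma}\label{lem:char}
Let $\chi\colon\Gamma\to\C^\times$ be a non-trivial character. Then $H^1(\Gamma;\C_\chi)\neq0$ if and only if $\chi(t)=1$ or $\chi(b)=1$.
\end{lemma}

\begin{proof}
We have $\chi(a)=1$. A cocycle $u$ is given by its $n+1$ values on the generators, subject to the $n$ equations
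\begin{align*}
(1-\chi(t))\,u(a)&=0,\\
(1-\chi(t))\,u(b)-(1-\chi(b))\,u(t)&=m\chi(tb)\,u(a),\\
(1-\chi(c))\,u(b)-(1-\chi(b))\,u(c)&=j\chi(cb)\,u(a),\\
(1-\chi(t))\,u(d_i)-(1-\chi(d_i))\,u(t)&=0.
\end{align*}
The coboundaries form a line, so $H^1\neq0$ exactly when these equations are dependent. If $\chi(t)=1$, the first equation is vacuous. If $\chi(b)=1$, the first three involve only two unknowns. Otherwise the equations determine $u(a),u(b),u(c)$ and $u(d_i)$, in turn, from $u(t)$.
\end{proof}

\begin{lemma}\label{lem:cup}
The subspace $R\leq\bigwedge^2(\Lambda\otimes\Q)$ spanned by $b\wedge(jt-mc)$ and the $d_i\wedge t$ does not depend on the presentation of $\Gamma$.
\end{lemma}

\begin{proof}
For an alternating form $\omega$ on $V=\Lambda\otimes\Q$, let $E_\omega$ be the group $V\times\Q$ with product $(v,x)(v',x')=(v+v',x+x'+\frac12\omega(v,v'))$. The commutator of these two elements is $(0,\omega(v,v'))$. A lift of $\Gamma\to V$ to $E_\omega$ must send $a$ to a central element $(0,x)$, and the relations then read
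\[
\omega(b,t)=mx,\qquad\omega(b,c)=jx,\qquad\omega(d_i,t)=0 .
\]
So a lift exists if and only if $\omega$ vanishes on $R$. This characterizes $R$.
\end{proof}

\begin{proposition}\label{prop:III}
If $\Gamma_{m,j}\cong\Gamma_{m,j'}$, then $j\equiv\pm j'\pmod m$.
\end{proposition}

\begin{proof}
Use primes for the second group, and let $\theta\colon\Lambda\to\Lambda'$ be induced by an isomorphism. By Lemma~\ref{lem:char}, the dual of $\theta$ matches the two subtori $\{\chi(t)=1\}$ and $\{\chi(b)=1\}$ with their counterparts, in some order. So $\theta$ carries the pair $\{\Z t,\Z b\}$ to $\{\Z t',\Z b'\}$.

For $x\in\Lambda$ put $P_x=\{v\in\Lambda: x\wedge v\in R\}$. By Lemma~\ref{lem:cup} we have $\theta(P_x)=P_{\theta(x)}$. Directly from the definition of $R$,
\[
P_t=\gen{t,d_1,\dots,d_{n-3}},\qquad P_b=\gen{b,\ jt-mc}.
\]
Now $\Lambda/(P_t+\Z b)$ is torsion-free, whereas $\Lambda/(P_b+\Z t)$ has an element of order $m$. Hence $\theta$ cannot exchange the roles of $t$ and $b$, so $\theta(t)=\pm t'$ and $\theta(b)=\pm b'$. It follows that $\theta$ sends a generator of $P_b/\Z b$ to a generator of $P_{b'}/\Z b'$, that is,
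\[
\pm jt'-m\,\theta(c)\equiv\pm(j't'-mc')\pmod{\Z b'} .
\]
Comparing the coefficients of $t'$ modulo $m$ gives the result.
\end{proof}

This completes the proof of Theorem~\ref{thmA}.

\section{Rank two is rigid}\label{sec:two}

\noindent An isomorphism of completions need not respect any fibrations, so we must compare $G$ with a fibration of $H$ about which nothing is known. We do this through Nielsen theory \cite{Jiang}, following Liu \cite{Liu} and Hughes \& Kudlinska \cite{HK}. Their comparisons use isomorphisms that act on first homology by a scalar multiple of an integral map. That hypothesis is not available here, and we use the splittings of $G$ instead.

\subsection{Layered groups}
We declare $\Z^2$ to be \emph{layered}. Inductively, an amalgam or HNN extension of layered groups over an infinite cyclic subgroup is layered. The \emph{cores} of a layered group are generators of the cyclic subgroups used in its construction, listed with repetition. The following properties are standard; compare Cashen \& Levitt \cite{CaL}.

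\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} \emph{The mapping torus of a UPG automorphism of a non-trivial free group is layered, and the fibration takes the value $1$ on each core.} By \cite[Theorem~1.1]{BFH}, the automorphism is represented on a graph with ordered edges by a map $E\mapsto vEu$, where $u,v$ are loops in the earlier edges. Removing the last edge splits the mapping torus over a cyclic group of the required kind. If a complementary component is a tree, then either it can be discarded or the group is $\Z^2$. Now use induction.
\item\label{L2} \emph{A finite-index subgroup of a layered group is layered. Its cores are conjugates of powers of the old cores, and every old core contributes.} This follows from the induced splittings.
\item\label{L3} \emph{If there is at least one core, then a homomorphism to $\Z$ which is non-zero on every core has a finitely generated free kernel.} Each $\Z^2$ in the construction contains a conjugate of a core, so it meets the kernel in a cyclic group. At each later stage, the kernel acts cocompactly on the Bass--Serre tree with trivial edge stabilizers.
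\item\label{L4} \emph{An element whose centralizer contains $F_2$ is conjugate to a power of a core.} Such an element is elliptic in the last splitting, since hyperbolic elements have soluble centralizers. If it fixes no edge, then its centralizer lies in a vertex group, and we use induction.
\end{enumerate}

\subsection{A trace formula}
Let $\eta$ be a fibration of $H$ with fibre $F$, and let $f$ be a graph map representing the monodromy. A fixed point of $f$ gives a loop in the mapping torus, and so a conjugacy class $[\gamma]$ of $H$ with $\eta(\gamma)=1$. Two fixed points lie in the same Nielsen class exactly when they give the same conjugacy class. Summing over the Nielsen classes with their indices gives the \emph{Reidemeister trace}
\[
R(H,\eta)=\sum\ind(\gamma)\,[\gamma],
\]
which does not depend on $f$ \cite{Jiang}. We regard it as a formal sum of conjugacy classes of $\wh H$; by \ref{F2}, no terms are merged in doing so. For $x\in\wh H$, let $\nu(x)$ be the index of $\eta(x)\wh\Z$ in $\wh\Z$. Thus $\nu(x)=1$ means that $\eta(x)$ is a unit.

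\begin{proposition}\label{prop:trace}
Let $G$ be a layered free-by-cyclic group with cores $e_1,\dots,e_r$. Suppose that $\wh H=\wh G$, and that $\eta$ is a fibration of $H$ with fibre of rank $n$. Then every $\nu(e_i)$ is finite, and
\[
n-1=\sum_i\nu(e_i),\qquad R(H,\eta)=-\sum_{i\,:\,\nu(e_i)=1}\bigl[e_i^{1/\eta(e_i)}\bigr].
\]
\end{proposition}

\begin{proof}
Write $G=\pi_1Y$, where the $2$-complex $Y$ is built from disjoint tori by attaching one annulus for each core. Each layered group $A$ in the construction is carried by a subcomplex $Y_A$ of Euler characteristic zero. Let $Y'$ be the connected $k$-fold cover of $Y$ defined by $\eta$ modulo $k$, and let $Y'_A$ be the preimage of $Y_A$.

Since $\pi_1Y'$ has the same completion as $H_k$, we have $b_1(Y')\leq n+1$, and so $b_2(Y')\leq n$. As $Y'$ is $2$-dimensional, the tori have at most $n$ lifts in total, and $b_2(Y'_A)\leq n$. Every component of $Y'_A$ contains a lifted torus, so $b_0(Y_A')\leq n$ and $b_1(Y'_A)\leq2n$. The lifts of the last annulus of $Y_A$ are the edges of a graph-of-spaces decomposition of $Y'_A$ with at most $n$ vertices, so there are at most $3n$ of them. The number of lifts of a torus or an annulus is the index of the image of its group in $\Z/k\Z$. Since $k$ is arbitrary, each torus group and each $\gen{e_i}$ has an image under $\eta$ with open closure. In particular $\nu(e_i)<\infty$.

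Now fix a prime $\ell$ and a finite-index subgroup $K\le F$ which is normal in $H$. Put $P=\wh H/\ol K$, and let $W$ be the module of continuous functions $P\to\FF_\ell$, on which $\wh H$ acts by left translation. Fix $g\in H$ with $\eta(g)=1$. Right translation by $g$ is an automorphism of the module $W$. Whenever $H^*(A;W)$ is finite-dimensional, let $L(A)\in\FF_\ell$ be the alternating trace of this automorphism on it. For $x\in\wh H$ put
\[
N(x)=\#\{q\in F/K: qxq^{-1}=g\text{ in }P\}.
\]

By \ref{F1} and Shapiro's lemma, $H^*(G;W)\cong H^*(\wh H;W)\cong H^*(K;\FF_\ell)$, and right translation corresponds to conjugation. (One's conventions may require translating by $g^{-1}$ instead of $g$; this does not affect the counts below.) So $L(G)$ is the Lefschetz number of the lift of $f$, corresponding to $g$, to the cover with fundamental group $K$. Above a fixed point of class $[\gamma]$ this lift has $N(\gamma)$ fixed points. Hence
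\[
L(G)=\sum\ind(\gamma)N(\gamma)\quad\text{in }\FF_\ell.
\]

We compute $L(G)$ again from the pieces. Let $e$ be a core. Then $\wh{\gen e}$ acts freely on $P$ with finitely many orbits. So $H^1(\gen e;W)=0$, and $L(\gen e)$ is the number of orbits preserved by $g$. If $\nu(e)>1$, there are none. If $\nu(e)=1$, the orbits are represented by the elements $q\in F/K$, and the orbit of $q$ is preserved exactly when $qgq^{-1}=e^{1/\eta(e)}$ in $P$. In this case $L(\gen e)=N(e^{1/\eta(e)})$.

Let $A\cong\Z^2$ be a torus group. Then $\wh A$ has finitely many orbits on $P$. The point stabilizer is open in $\ker(\eta|_{\wh A})\cong\wh\Z$, so each orbit contributes one dimension to $H^0(A;W)$ and one to $H^1(A;W)$. If $g$ preserves an orbit, then it acts there as an element of $\wh A$, and so acts trivially on that contribution. Thus $L(A)=0$.

The Mayer--Vietoris sequences now give $L(G)=-\sum_iL(\gen{e_i})$. As $\ell$ is arbitrary, we obtain the equality of integers
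\[
\sum\ind(\gamma)N(\gamma)=-\sum_{\nu(e_i)=1}N\bigl(e_i^{1/\eta(e_i)}\bigr).
\]
Letting $g$ vary, we see that the two sides of the formula for $R(H,\eta)$ agree as sums of $F/K$-conjugacy classes in $P$. Finitely many distinct conjugacy classes of $\wh H$ remain distinct in $P$ when $K$ is small enough, so the formula follows. Finally, the same computation with $K=F$, and with the identity in place of $g$, gives $1-n=-\sum\nu(e_i)$.
\end{proof}

\begin{remark}\label{rem:trace}
Suppose that a free-by-cyclic group $G$ with $\wh G=\wh H$ is a finite graph of groups with vertex groups $F_u\times\gen{h_u}$, where $F_u$ is free of finite rank at least $2$ and $\nu(h_u)<\infty$. Suppose that the edge groups are copies of $\Z^2$. Each edge group contains a power of some $h_u$, so it contributes $0$ to $L(G)$. Each vertex group is an amalgam of $\rk F_u$ tori along $\gen{h_u}$. So both formulae of Proposition~\ref{prop:trace} hold with the cores replaced by the $h_u$, each repeated $\rk F_u-1$ times.
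\end{remark}

\begin{proposition}\label{prop:poly}
Let $G$ have a fibration with non-abelian fibre and polynomially growing monodromy, and let $\wh H=\wh G$. Then every fibration of $H$ has polynomially growing monodromy.
\end{proposition}

\begin{proof}
By \ref{F3} and \ref{L1} we may pass to finite-index subgroups and assume that $G$ is layered. Let $f$ represent the monodromy of a fibration of $H$ with fibre of rank $n$. The subgroup of $G$ corresponding to $H_k$ is layered, so Proposition~\ref{prop:trace} shows that the Reidemeister trace of $H_k$ has at most $n-1$ terms. That is, for every $k$ the map $f^k$ has at most $n-1$ Nielsen classes of non-zero index.

Suppose that the growth is exponential. After passing to a power, we may take $f$ to be a completely split relative train track map. For such a map, every periodic Nielsen path has period one \cite[Theorem~4.28, Lemma~4.13]{FH}. Let $E$ be an edge of an exponentially growing stratum. The number of times that $f^k(E)$ crosses $E$ is unbounded in $k$. Hence so is the number of fixed points of $f^k$ inside $E$, and each of these is isolated with index $\pm1$. If such a point is not alone in its Nielsen class, then it is an endpoint of a periodic Nielsen path, so it is one of the finitely many fixed points of $f$ in $E$. Thus the number of classes of non-zero index is unbounded, a contradiction.
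\end{proof}

\subsection{Changing the fibration}
Let $G$ be as in Proposition~\ref{prop:poly}. Fix a layered subgroup $G'$ of finite index, with cores $e_1,\dots,e_r$. Let $\Lambda_G$ denote the abelianization of $G$ modulo torsion, so that $\wh\Lambda_G=\wh\Lambda_H$ when $\wh G=\wh H$.

\begin{proposition}\label{prop:refibre}
Let $H$ be free-by-cyclic with $\wh H=\wh G$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The class of $e_i$ in $\wh\Lambda_H$ is a unit multiple of a non-zero element $\lambda_i\in\Lambda_H$.
\item An epimorphism $\theta\colon H\to\Z$ which is non-zero on every $\lambda_i$ is a fibration. Its fibre has rank at least $2$ and at most $1+\sum|\theta(\lambda_i)|$.
\item $H$ has a fibration whose fibre has rank bounded in terms of $G$ alone.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H'$ correspond to $G'$, and restrict a fibration of $H$ to $H'$. By Proposition~\ref{prop:poly} we can choose $k$, divisible by every $\nu(e_i)$, such that $H'_k$ has UPG monodromy. Both $H'_k$ and the corresponding subgroup of $G'$ are layered, and all their cores have $\nu=1$ with respect to the fibration of $H'_k$. Apply Proposition~\ref{prop:trace} to each of them and compare the two expressions for the Reidemeister trace of $H'_k$. We find that each core of $H'_k$ is conjugate in $\wh H$ to some $e_i^\mu$, where $\mu$ is a unit times a positive integer, and that every $i$ occurs. The cores of $H_k'$ are non-zero in $\Lambda_H$, and $\wh\Lambda_H/\Lambda_H$ is torsion-free. This gives (i).

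In (ii), the map $\theta$ is non-zero on every core of $H'_k$. By \ref{L3}, its kernel is finitely generated and virtually free. It is also torsion-free, so it is free by Stallings' theorem. By Proposition~\ref{prop:trace}, the finite-index subgroup $\ker\theta\cap H'$ has rank between $2$ and $1+\sum|\theta(\lambda_i)|$. The same therefore holds for $\ker\theta$.

For (iii), let $S_G\le\Lambda_G$ and $S_H\le\Lambda_H$ be the smallest direct summands containing the $e_i$ and the $\lambda_i$ respectively. They have the same closure, and so the same rank $\rho$. The determinant in $S_H$ of any $\rho$ of the $\lambda_i$ and the determinant in $S_G$ of the corresponding $e_i$ differ by a unit of $\wh\Z$. Both are integers, so they agree up to sign. Hence all these determinants are bounded in absolute value by an integer $D$ depending only on $G$. Renumber so that $\lambda_1,\dots,\lambda_\rho$ are independent, and define
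\[
\theta(x)=\sum_{i=1}^\rho(D+1)^i\det(\lambda_1,\dots,\lambda_{i-1},x,\lambda_{i+1},\dots,\lambda_\rho)\qquad(x\in S_H).
\]
The values $\theta(\lambda_1),\dots,\theta(\lambda_r)$ are non-zero and bounded. Extend $\theta$ to $\Lambda_H$, rescale it to be surjective, and apply (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
By the results recalled in \S\ref{sub:fbc}, we may assume that $b_1(G)>1$ and that the monodromy has infinite order in $\Out(F_2)=\GL_2(\Z)$. It then has the eigenvalue $1$ and must be unipotent, so
\[
G\cong\gen{a,b,t\mid[a,t]=1,\ [b,t]=a^m}
\]
for some $m\ne0$. This is an HNN extension of $\gen{a,t}\cong\Z^2$ with the single core $t$, which is primitive in $\Lambda_G$. So the element $\lambda_1$ of Proposition~\ref{prop:refibre} is primitive in $\Lambda_H$. Choosing $\theta$ with $\theta(\lambda_1)=1$ shows that $H\cong F_2\rtimes\Z$. Hence $H\cong G$ by \cite{BRW}. \qed

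\section{The width of a line pattern is a profinite invariant}\label{sec:width}

\noindent In this section $F$ is a non-abelian free group of finite rank. Following Cashen \& Macura \cite{CM}, a \emph{line pattern} in $F$ is a set $\cL$ of maximal cyclic subgroups which is a union of finitely many conjugacy classes. If $F$ acts freely and cocompactly on a tree, then each member of $\cL$ has an axis. The \emph{width} of the action is the largest number of these axes passing through one edge.

\begin{proposition}\label{prop:width}
Let $\cL$ and $\cL'$ be line patterns in $F$ and $F'$. Suppose that an isomorphism $\wh F\to\wh{F'}$ carries the closure of each member of $\cL$ to a conjugate of the closure of a member of $\cL'$, and that $F'$ has an action of width at most $s$. Let $B$ contain $F$ as a normal subgroup of finite index, and suppose that conjugation by $B$ preserves $\cL$. Then $B$ acts cocompactly on a tree, with finite stabilizers, in such a way that the action of $F$ has width at most $s$.
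\end{proposition}

Taking $B=F$, one sees that an $\Aut(\wh F)$-orbit contains only finitely many $\Aut(F)$-orbits of elements of $F$. It is conjectured to contain at most one; see Puder \& Parzanchevski \cite{PP}, who prove this for primitive elements.

\subsection{Two lemmas on free groups}
The first lemma is well known, and we include a proof for completeness.

\begin{lemma}\label{lem:meet}
Let $A_1,A_2\leq F$ be finitely generated, and let $\delta\in\wh F$. If $\ol{A_1}\cap\delta\ol{A_2}\delta^{-1}\neq1$, then $\delta\in\ol{A_1}F\ol{A_2}$.
\end{lemma}

\begin{proof}
Let $T_i$ be an $A_i$-cocompact subtree of the Cayley tree $T$. Its vertex set is $A_iS_i$ for some finite $S_i\subset F$. Suppose that $\delta\notin\ol{A_1}F\ol{A_2}$, and let $x\neq1$ lie in the intersection. The compact sets $\ol{A_1}S_1$ and $\delta\ol{A_2}S_2$ are disjoint and $x$-invariant. Choose an open normal subgroup $N$, not containing $x$, modulo which they remain disjoint. Put $U=N\gen x$ and choose $d\in F\cap N\delta$. Then $T_1$ and $dT_2$ have disjoint images in the finite graph $(U\cap F)\backslash T$. For each prime $\ell$, the class of $x$ in $H_1(U;\FF_\ell)$ is supported on both images, so it vanishes. This is absurd, since $x$ generates the non-trivial cyclic group $U/N$.
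\end{proof}

For the second lemma we need the theorem of Herwig \& Lascar \cite[Theorem~3.3]{HL}. Consider a finite system of equations in unknowns $x_i\in F$, each of the form $x_jK=x_igK$ or $x_iK=gK$, where the $g$ are constants and the subgroups $K$ are finitely generated. The theorem says that the system has a solution in $F$ provided that it has one in every finite quotient of $F$.

\begin{lemma}\label{lem:orbits}
Let $M$ be a finitely presented $\FF_2[F]$-module, and let $m_1,\dots,m_r\in M$. Suppose that for every normal subgroup $N$ of finite index, the equation $\sum x_im_i=0$ has a solution $x_1,\dots,x_r\in F$ in the module of coinvariants $M_N$. Then it has a solution in $M$.
\end{lemma}

\begin{proof}
Fix a basis of $F$, with Cayley tree $T$, and a finite presentation of $M$ whose generators include the $m_i$. Let $U\subset M$ be spanned by the translates of the generators by a ball in $F$ which contains all group elements occurring in the relations. For a basis element $x$ put $U_x=U\cap x^{-1}U$. Then $M$ is the quotient of $\FF_2[F]\otimes U$ by the relations $gx\otimes u=g\otimes xu$, for $g\in F$ and $u\in U_x$.

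Extend each $x\colon U_x\to U$ to a linear automorphism of $U$. This gives an action $(g,u)\mapsto g*u$ of $F$ on the finite space $U$; let $N_0$ be its kernel. Send $g\otimes u$ to the $0$-chain on $T$ with value $g*u$ at the vertex $g$. This identifies $M$ with
\[
C_0(T;U)\Big/\partial\Bigl(\bigoplus_eU_e\Bigr),\qquad\text{where }U_e=gx*U_x\text{ for the edge $e$ from $g$ to $gx$.}
\]
For a linear functional $\lambda$ on $U$, let $T_\lambda$ be the $N_0$-invariant subgraph consisting of all vertices and of those edges $e$ with $\lambda(U_e)\neq0$. We claim:
\begin{itemize}
\item[$(*)$] a $0$-chain $z$ vanishes in $M$ if and only if, for every $\lambda$, the chain $\lambda(z)$ sums to zero over each component of $T_\lambda$.
\end{itemize}
Necessity is clear. Conversely, the condition implies that $z$ has total sum zero, so $z=\partial c$ for a unique $1$-chain $c$ on the tree $T$. By uniqueness, $\lambda(c)$ is supported on $T_\lambda$. So $c(e)$ is killed by every functional that kills $U_e$, and $c(e)\in U_e$. This proves $(*)$. For $N\leq N_0$, the module $M_N$ has the same description on $N\backslash T$, and necessity holds there too.

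Take solutions $(g_i)$ in $M_N$ for a cofinal descending sequence of subgroups $N\leq N_0$. For each $\lambda$, partition $\{1,\dots,r\}$ according to the component of $N\backslash T_\lambda$ containing $Ng_i$. After passing to a subsequence, these partitions and the cosets $g_iN_0$ do not depend on $N$. Nor, then, do the vectors $u_i=g_i*m_i$, and the $\lambda(u_i)$ sum to zero over each block of the partition for $\lambda$.

Let $i$ and $j$ lie in one such block. The labels of the paths from $N_0g_i$ to $N_0g_j$ in the finite graph $N_0\backslash T_\lambda$ form a coset $gK$ of a finitely generated subgroup $K$. If $x_i\in g_iN_0$ and $x_j\in g_jN_0$, then $x_i$ and $x_j$ lie in the same component of $T_\lambda$ exactly when $x_jK=x_igK$. The analogous statement holds modulo $N$. Consider the system of all these equations together with the equations $x_iN_0=g_iN_0$. It is solvable modulo every $N$, so it has a solution in $F$ by the Herwig--Lascar theorem. For this solution $\sum x_im_i=0$, by $(*)$.
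\end{proof}

\subsection{Proof of Proposition~\ref{prop:width}}
A \emph{cut} is an element of $H^1(F;\FF_2[F])$. This group is $H^1_c(T;\FF_2)$ for any tree $T$ on which $F$ acts freely and cocompactly. So a cut is represented by a finite set of edges of $T$, or equivalently by a set $A$ of vertices with finite coboundary $\delta A$. It \emph{crosses} $L\in\cL$ if it separates the two ends of the axis of $L$, and its \emph{weight} is the number of members of $\cL$ that it crosses. Its \emph{class} is its image in $H^1(F;\FF_2)$, which is represented by the sum of the images of its edges in $F\backslash T$.

\smallskip
\emph{Step 1: the classes of the cuts of weight at most $s$ span $H^1(F;\FF_2)$.} This holds for $F'$, as the single edges of the given tree show. By Lemma~\ref{lem:meet} and \ref{F1}, non-conjugate members of $\cL$ have non-conjugate closures. After discarding part of $\cL'$, we may thus assume that the isomorphism matches the conjugacy classes in $\cL$ and $\cL'$ bijectively. Let $M$ be the cokernel of the map
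\[
H^1(F;\FF_2[F])\longrightarrow\FF_2[\cL]\oplus H^1(F;\FF_2)
\]
which sends a cut to the sum of the lines it crosses, together with its class. Define $M'$ in the same way. These modules are finitely presented. For a normal subgroup $N$ of finite index, $M_N$ is the cokernel of
\[
H^1(N;\FF_2)\longrightarrow\FF_2[N\backslash\cL]\oplus H^1(F;\FF_2),
\]
where the first component evaluates a class on generators of the groups $N\cap L$, and the second is the transfer. This map depends only on $\wh F$, on $\ol N$, and on the conjugacy classes of the closures $\ol L$. So $M_N\cong M'_{N'}$ for corresponding $N$ and $N'$, compatibly with the two summands.

A cut of $F'$ with weight $r\leq s$ and class $\xi$ gives a relation $L'_1+\dots+L'_r+\xi=0$ in $M'$. Choose $L_i\in\cL$ in the conjugacy class matched with that of $L_i'$. Then $x_1L_1+\dots+x_rL_r+\xi=0$ is solvable in every $M_N$. Since $F$ fixes $\xi$, Lemma~\ref{lem:orbits} shows that it is solvable in $M$. So $F$ has a cut of weight at most $s$ and class $\xi$.

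\smallskip
\emph{Step 2: constructing the tree.} The virtually free group $B$ acts cocompactly, with finite stabilizers, on a locally finite tree $T$. By Step~1, choose finitely many vertex sets $A_i$ representing cuts of weight at most $s$ whose classes span. For $R\geq1$, form a connected, locally finite $B$-graph $X_R$ from $T$ as follows: for each $L\in\cL$, add an edge between every two vertices at distance $R$ on the axis of $L$. If $A$ represents a cut of weight $w$, then its coboundary in $X_R$ satisfies
\[
Rw\leq|\delta_RA|\leq Rw+C_A,
\]
with $C_A$ independent of $R$. For the lower bound, on each crossed axis every residue class modulo $R$ contributes an edge. For the upper bound, only finitely many axes meet $\delta A$, and on each of them $A$ differs by a finite set from a half-line (if the axis is crossed) or from the empty or full set (if it is not). Choose $R$ larger than every $C_{A_i}$. Then $|\delta_RA_i|<R(s+1)$, and every set with $|\delta_RA|<R(s+1)$ has weight at most $s$.

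We apply the structure tree theorem of Dicks \& Dunwoody \cite[Theorem~II.2.20]{DD} to $X_R$. It provides a $B$-tree $S$ and an equivariant map from the vertices of $X_R$ to those of $S$, with two properties. First, each half-tree of $S$ pulls back to a set $A$ with $0<|\delta_RA|<R(s+1)$. Second, every set satisfying this bound is a finite Boolean combination of such pullbacks.

Edge stabilizers of $S$ preserve finite non-empty sets of edges of $X_R$, so they are finite. Hence the vertex stabilizers in $F$ are free factors of $F$. The class of the cut defined by an edge of $S$ counts, modulo $2$, the $F$-translates of that edge along a path from a base vertex to its translate. So it vanishes on every vertex stabilizer. A finite Boolean combination of half-trees is a sum of half-trees modulo $2$, so the classes of the $A_i$ vanish there too. These classes span $H^1(F;\FF_2)$, so the free factors in question are trivial.

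Thus $F$ acts freely on $S$, and $B$ acts with finite stabilizers. An edge of $S$ lies on the axis of $L$ exactly when its cut crosses $L$, which happens for at most $s$ members of $\cL$. The minimal $B$-invariant subtree of $S$ is the required tree. \qed

\section{Linear growth forces finite genus}\label{sec:linear}

\subsection{Dehn twists}
A \emph{Dehn twist} is a UPG outer automorphism of at most linear growth. We recall the theory of Cohen \& Lustig \cite{CoL}, as summarized in \cite[\S2.4]{AM}. Let $\psi\in\Out(F)$ be a Dehn twist, where $n=\rk F\geq2$. Then $F$ acts cocompactly on a tree $T$ with maximal cyclic edge stabilizers. The vertex stabilizers $F_v$ are exactly the non-cyclic fixed subgroups of the automorphisms representing $\psi$. The tree is the same for all non-zero powers of $\psi$, and is invariant under the centralizer of $\psi$ in $\Out(F)$. It is a point if $\psi$ is trivial.

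The mapping torus acts on $T$ with edge stabilizers $\Z^2$ and vertex stabilizers $F_v\times\gen{h_v}$, where the fibration sends $h_v$ to $1$. This vertex stabilizer is the centralizer of every non-zero power of $h_v$. We call the elements $h_v$ \emph{special}, and write $F_h$ for $F_v$ when $h=h_v$. For an edge from $v$ to $v'$, the \emph{twistor} $h_v^{-1}h_{v'}$ is a non-trivial element of the stabilizer in $F$ of that edge.

We also need Martino's criterion \cite[Theorem~4.2]{Mar}, which concerns an arbitrary fibration $\eta$ with fibre of rank $n$. The sum of $\max(\rk\Fix(\gamma)-1,0)$, over the conjugacy classes with $\eta(\gamma)=1$, is at most $n-1$ by \cite{BH}. If equality holds, then the monodromy is a Dehn twist.

\begin{lemma}\label{lem:pairs}
Let $G$ be the mapping torus of a Dehn twist of $F$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item There are finitely many conjugacy classes of pairs $(h,h')$ of distinct commuting special elements. For each of them, $h^{-1}h'$ fixes an edge at the vertex of $h$.
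\item Let $h$ be special, and let $h_1\neq h$ be a $\wh G$-conjugate of a special element. If $h_1$ commutes with $h$, then an element of $\wh F_h$ conjugates $h_1$ to a special element.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the element $h^{-1}h'\neq 1$ lies in $F_h\cap F_{h'}$, so it fixes the segment between the two vertices. All edges of this segment then have the same stabilizer in $F$. A maximal cyclic subgroup of $F$ is its own normalizer, so it stabilizes at most one edge in each $F$-orbit. Hence there are finitely many orbits of such segments.

In (ii), write $h_1=\delta h'\delta^{-1}$ with $h'$ special. Multiplying $\delta$ by a power of $h'$, we may assume that $\delta\in\wh F$. By \ref{F2}, the element $h^{-1}h_1\neq1$ lies in $\ol{F_h}\cap\delta\ol{F_{h'}}\delta^{-1}$. Lemma~\ref{lem:meet} gives $\delta=\alpha g\beta$ with $\alpha\in\ol{F_h}$, $g\in F$ and $\beta\in\ol{F_{h'}}$. So $\alpha^{-1}h_1\alpha=gh'g^{-1}$, which is special.
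\end{proof}

\begin{lemma}\label{lem:linear}
Let $G$ be the mapping torus of a Dehn twist, and let $H$ be free-by-cyclic with $\wh H=\wh G$. Then every fibration of $H$ has monodromy of at most linear growth. Every $x\in H\setminus\{1\}$ whose centralizer contains $F_2$ is conjugate in $\wh G$ to $h^\mu$, for some special $h$ and some $\mu\in\wh\Z$.
\end{lemma}

\begin{proof}
Fix a fibration $\eta$ of $H$, with fibre of rank $n$. By \ref{L4} and Proposition~\ref{prop:trace}, every $\nu(h_v)$ is finite. Choose $k$ divisible by all of them and such that $H_k$ has UPG monodromy. Let $G^*\le G$ correspond to $H_k$. Its action on $T$ has vertex groups $F_u^*\times\gen{h_u^*}$, where $F_u^*$ is free and $h_u^*=h_u^{k/\nu(h_u)}$. Put $\eta^*=\eta/k$, so that $\eta^*(h_u^*)$ is a unit. By Remark~\ref{rem:trace},
\begin{equation}\label{eq:twist}
n-1=\sum_u(\rk F^*_u-1),\qquad R(H_k,\eta^*)=-\sum_u(\rk F_u^*-1)\bigl[(h_u^*)^{1/\eta^*(h_u^*)}\bigr],
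\end{equation}
where $u$ runs over the $G^*$-orbits of vertices.

The classes on the right are distinct. Indeed, suppose that $(h_u^*)^\alpha$ and $(h^*_{u'})^{\alpha'}$ are conjugate in $\wh{G^*}$, where $\alpha,\alpha'$ are units. The fibration of $G$ sends $h_u^*$ and $h_{u'}^*$ to positive integers, so applying it gives $\alpha=\alpha'$. Then $h_u^*$ and $h^*_{u'}$ are conjugate in $G^*$ by \ref{F2}, and $u,u'$ lie in one orbit.

Each class in \eqref{eq:twist} occurs in $R(H_k,\eta^*)$, so it contains an element $\gamma_u\in H_k$. Computing the centralizer of $\gamma_u$ in $\wh{H_k}$ in two ways, using \ref{F2}, gives $\wh{\Fix(\gamma_u)}\times\wh\Z\cong\wh{F_u^*}\times\wh\Z$. So $\rk\Fix(\gamma_u)=\rk F_u^*$. By \eqref{eq:twist} and Martino's criterion, the monodromy of $H_k$ is a Dehn twist. This proves the first assertion.

Next, compare \eqref{eq:twist} with Proposition~\ref{prop:trace} for the layered group $H_k$ itself. Each core of $H_k$ is conjugate to a generator of an open subgroup of some $\ol{\gen h}$, with $h$ special. By \ref{L4} the same is true of $x^k$. After conjugating, $x$ therefore commutes with a non-zero integral power of $h$, so $x\in\wh F_h\times\ol{\gen h}$. Since $x^k\in\ol{\gen h}$ and $\wh F_h$ is torsion-free, $x\in\ol{\gen h}$.
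\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
By \ref{F3}, there is a normal subgroup $G'\le G$ of finite index $d$ which is the mapping torus of a Dehn twist. From now on, ``special'' refers to $G'$, and ``bounded'' means bounded in terms of $G$. Let $H$ be free-by-cyclic with $\wh H=\wh G$, and let $H'$ correspond to $G'$.

By Proposition~\ref{prop:refibre}, $H$ has a fibration $\eta$ whose fibre $F$ has bounded rank $n$. By Lemma~\ref{lem:linear} applied to $H'$, its monodromy $\psi$ grows at most linearly. So $\psi^k$ is a Dehn twist for some bounded $k$. Let $T$ be its tree, and let $F_v\times\gen{\gamma_v}$ be the vertex stabilizers in $H_k$, where $\eta(\gamma_v)=k$. Since $\psi$ commutes with $\psi^k$, the whole of $H$ acts on $T$, possibly with inversions. The stabilizer of $v$ is $H_v=C_H(\gamma_v)$. The graph $F\backslash T$ has first Betti number at most $n$, and $\sum(\rk F_v-1)=n-1$ over its vertices. So this graph and the ranks of the $F_v$ are bounded. We bound the rest of the graph of groups in three steps.

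\smallskip
\emph{Step 1: the twistors are bounded powers.} Fix a vertex $v$. By Lemma~\ref{lem:linear}, after changing the identification of the completions by an inner automorphism, we have $\gamma_v^d=h^\mu$ with $h$ special. Then $\mu\eta(h)=dk$, so
\begin{equation}\label{eq:power}
h^{dk}=(\gamma_v^d)^{\eta(h)}.
\end{equation}
Hence $\eta$ is injective on $\ol{\gen h}$ with open image, and $\gamma_v^d$ and $h$ have the same centralizer $\wh F_h\times\ol{\gen h}$ in $\wh{G'}$.

Consider an edge from $v$ to $v'$, with stabilizer $\gen z$ in $F$ and twistor $w=\gamma_v^{-1}\gamma_{v'}=z^p$. In the same way $\gamma_{v'}^d=h_1^{\mu'}$, where $h_1$ is a $\wh{G'}$-conjugate of a special element, and the analogue of \eqref{eq:power} holds. Since $\gamma_v$ and $\gamma_{v'}$ commute, so do $h$ and $h_1$. They are distinct, for otherwise the injectivity of $\eta$ on $\ol{\gen h}$ would give $w^d=1$.

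By Lemma~\ref{lem:pairs}, an element of $\wh F_h$ conjugates $(h,h_1)$ to a pair $(h,h')$ of special elements. Moreover $h^{-1}h'=y^{p'}$, where $\gen y$ is an edge stabilizer in $F_h$ and $p'$ divides an integer $p_0\geq 1$ depending only on $G'$. The common centralizer of $h$ and $h'$ in $\wh{G'}$ is $\ol{\gen y}\times\ol{\gen h}$. Now $\gen z\cap H'$ contains $z^d$ and commutes with $h$ and $h_1$. So $z^{dp_0}\in\ol{\gen{h,h_1}}$, and \eqref{eq:power} gives
\[
z^{d^2kp_0}\in\ol{\gen{\gamma_v,\gamma_{v'}}}\cap\wh F=\ol{\gen{z^p}} .
\]
Thus $p$ divides $d^2kp_0$.

\smallskip
\emph{Step 2: there are finitely many possibilities for $H_v$, together with $\gamma_v$ and the conjugacy classes of the twistors at $v$.} Put $F'_v=F_v\cap H'$. By \ref{F1} and \ref{F2}, $\wh{F_v'}$ is the kernel of $\eta$ on the centralizer $\wh F_h\times\ol{\gen h}$ of $\gamma_v^d$ in $\wh{H'}$. Since $\eta$ is injective on $\ol{\gen h}$ with open image, projection identifies $\wh{F'_v}$ with an open subgroup $U\le\wh F_h$.

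The groups $\gen z\cap H'$, for the edges at $v$, form a line pattern $\cL$ in $F_v'$. By Step~1, the closure of such a group projects into the intersection of $U$ with an $\wh F_h$-conjugate of some $\ol{\gen y}$. It projects onto this intersection, since it is its own centralizer in $\wh{F_v'}$.

Let $s$ bound the widths of the patterns of edge stabilizers in the groups $F_h$, for their actions on some Cayley trees. There are finitely many conjugacy classes of special elements, so $s$ depends only on $G'$. The induced pattern in $F_h\cap U$ has the same axes, and so has width at most $s$ as well. We may therefore apply Proposition~\ref{prop:width} to $F_v'$, $\cL$ and $B=H_v/\gen{\gamma_v}$.

We obtain an action of $H_v$ on a tree on which $F_v$ acts freely and cocompactly, with at most $s$ axes through each edge. Pass to the minimal subtree and erase the vertices of valence two. The quotient by $F_v$ is a graph with at most $3n-3$ edges. In it, the conjugacy classes of edge stabilizers are represented by loops of total length at most $s(3n-3)$, and the twistors are bounded powers of these loops. The group $H_v$ is the mapping torus of an automorphism of this graph. The index of $\eta(H_v)$ in $\Z$ divides $k$, and $\gamma_v$ is the unique central element of $H_v$ with $\eta(\gamma_v)=k$. This leaves finitely many possibilities.

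\smallskip
\emph{Step 3: the gluing is determined.} Consider an edge from $v$ to $v'$, with twistor $w$. Its pointwise stabilizer is $H_v\cap H_{v'}=C_{H_v}(w)\cong\Z^2$, which is determined by the data of Step~2 at either end. The identification of the two copies must match the pair $(\gamma_v,\gamma_vw)$ in $H_v$ with the pair $(\gamma_{v'}w^{-1},\gamma_{v'})$ in $H_{v'}$. These pairs generate subgroups of finite index in $\Z^2$, so there is at most one such identification. If the edge is inverted, we subdivide it. The new vertex group is an extension of $\Z/2\Z$ by this $\Z^2$, with the action that exchanges $\gamma_v$ and $\gamma_{v'}$, and there are finitely many such extensions. So $H$ is the fundamental group of one of finitely many graphs of groups, and the genus of $G$ is finite.

\smallskip
It remains to check that the groups $G_{p,q}$ have linear growth. In the notation of \cite[\S3]{NB}, the group $G_{p,q}$ is an HNN extension of a group $A_{p,q}$ with central element $h$, by the relation $s^{-1}cs=abc$. It has a fibration $\eta$ with $\eta(h)=p$ and $\eta(c)=\eta(abc)=1$, whose fibre is $N*\gen s$ with $N=\ker\eta\cap A_{p,q}$. Write $h=c^px=(abc)^py$ with $x,y\in N$. Conjugation by $h$ represents the $p$-th power of the monodromy. It fixes $N$ pointwise and sends $s$ to $x^{-1}sy$, so it grows at most linearly. \qed

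\end{document}
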